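\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{qux}[thmx]{Question}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem*{outl}{Outline}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ep}{Ep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}_5}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

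\title{Property (TT) does not imply property (TTT)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Property (TT) of Burger and Monod asks that every quasi-cocycle into a unitary representation be bounded. Ozawa's property (TTT) asks the same of every quasihomomorphism into the isometry group of a Hilbert space. We show that the two properties differ, by constructing a finitely generated, residually finite group that has the first and not the second.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a real\footnote{Complex Hilbert spaces lead to the same properties, by realification and complexification.} Hilbert space. We call a subset of $\Isom(\HH)$ \emph{bounded} if it moves the origin by a bounded amount. Given a countable group $\Gamma$, a map $f\colon\Gamma\to\Isom(\HH)$ is a \emph{quasihomomorphism} if its \emph{defect set}
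\[D_f=\{f(h)^{-1}f(g)^{-1}f(gh): g,h\in\Gamma\}\]
is bounded. If we write $f(g)\xi=\pi(g)\xi+b(g)$, this condition reads
\[\sup_{g,h\in\Gamma}\|b(gh)-b(g)-\pi(g)b(h)\|<\infty.\]
In this situation $b$ is called a \emph{wq-cocycle}, and it is called a \emph{quasi-cocycle} if in addition $\pi$ is a representation. The group $\Gamma$ has \emph{property} (TT) if all its quasi-cocycles are bounded \cite{BM1,BM2}, and \emph{property} (TTT) if all its wq-cocycles are bounded \cite{Oz}. Thus
\[\mathrm{(TTT)}\ \Longrightarrow\ \mathrm{(TT)}\ \Longrightarrow\ \mathrm{(T)}.\]
Infinite hyperbolic Kazhdan groups show that the second implication cannot be reversed. We prove that the first cannot be reversed either.

\begin{thmx}[Main theorem, succinct form]\label{main}
There is a finitely generated, residually finite group with property \textup{(TT)} and without property \textup{(TTT)}.
\end{thmx}

Ozawa introduced (TTT) in order to study quasihomomorphisms with non-commutative targets: it forces those into amenable or hyperbolic groups to be bounded. He established it for lattices in $\SL_n$ over local fields and for boundedly elementarily generated groups $\EL_n(R)$, where $n\geq3$ and $R$ is a finitely generated commutative ring \cite{Oz}. Dumas extended this to lattices in all simple algebraic groups of higher rank over local fields \cite{Du}, and Vergara showed that (TTT) is an obstruction to weak amenability with constant $1$ \cite{Ve}. So the standard examples of groups with (TT) have (TTT). The standard Kazhdan groups without (TTT), namely infinite hyperbolic groups and lattices in Lie groups with infinite centre, already fail (TT). To our knowledge, it has remained open since \cite{Oz} whether the two properties coincide.

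Our starting point is the work of Douba, Fournier-Facio, Hughes and Machado \cite{DFHM} on quasihomomorphisms to real algebraic groups, which builds on that of Fujiwara and Kapovich \cite{FK}. Their key step is to deduce, from the fact that the defect has bounded conjugates under the image, that the image lies at bounded distance from the centraliser of the defect \cite[Proposition 5.5]{DFHM}. They conclude that, up to a bounded modification and \emph{modulo a compact normal subgroup}, quasihomomorphisms are controlled by bounded cohomology with orthogonal coefficients.

In $\Isom(\HH)$ this step survives under one extra hypothesis. For $X\subset\Isom(\HH)$, let $\HH^X$ be the space of vectors fixed by the linear part $\dot x$ of every $x\in X$. We say that $X$ has a \emph{spectral gap} if there is $\kappa>0$ such that
\[\sup_{x\in X}\|\dot x\xi-\xi\|\geq\kappa\dist(\xi,\HH^X)\quad\text{for all }\xi\in\HH.\]

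\begin{thmx}\label{gap}
Let $f\colon\Gamma\to\Isom(\HH)$ be a quasihomomorphism. If $D_f$ has a spectral gap, which is automatic when $\dim\HH<\infty$, then the wq-cocycle of $f$ is at bounded distance from a quasi-cocycle with values in a closed subspace of $\HH$. In particular it is bounded if $\Gamma$ has property \textup{(TT)}.
\end{thmx}

This suggests looking for a counterexample inside the compact subgroups that one discards in finite dimension. We produce maps to finite groups of exponent two whose images are exponentially larger than their defects, and assemble them into a single quasihomomorphism.

\begin{thmx}[Main theorem, stronger form]\label{strong}
There is an $\FF$-algebra $R$ with involution, generated by two symmetric elements, such that $\Gamma=\Sp_6(R)$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item $\Gamma$ is finitely generated, residually finite, and has property \textup{(TT)}.
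\item There is an unbounded quasihomomorphism $f\colon\Gamma\to\Isom(\ell^2)$ with values in an abelian subgroup of exponent two, such that $D_f$ is relatively compact for the topology of pointwise convergence.
\end{enumerate}
\end{thmx}

So the spectral gap in Theorem \ref{gap} cannot be dropped, even if the defect is relatively compact and commutes with the image. The passage from bounded conjugates to the centraliser is also what proves (1). There we apply it to two unipotent radicals in place of the defect, and the spectral gap comes from property (T). In that form it is an argument of Shalom \cite{Sh} and Mimura \cite{Mi1}. Part (2) uses the Maslov index with values in a Witt group, computed by Sturm sequences as in the work of Barge and Lannes \cite{BL}.

For amenable groups, every uniform approximate representation in the normalised Hilbert--Schmidt norm $\|\cdot\|_2$ is close to a corner of a true representation \cite{DOT}. Property (TT) does not guarantee this.

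\begin{corx}\label{HS}
Let $\Gamma$ be as in Theorem \ref{strong}. There are $c>0$ and maps $\pi_d\colon\Gamma\to\mathrm U(2^d-1)$ with $\sup_{g,h}\|\pi_d(gh)-\pi_d(g)\pi_d(h)\|_2\to0$, such that
\[\sup_{g\in\Gamma}\|\pi_d(g)-\iota^*\rho(g)\iota\|_2\geq c\]
for all large $d$, all unitary representations $(\rho,\mathcal K)$ of $\Gamma$, and all linear isometries $\iota\colon\mathbb C^{2^d-1}\to\mathcal K$.
\end{corx}

Our construction involves infinitely many polynomial rings, of unbounded dimension, and it leaves the following open.

\begin{qux}
Are \textup{(TT)} and \textup{(TTT)} equivalent for finitely presented groups? For linear groups?
\end{qux}

\begin{outl}
Section \ref{s:gen} contains the proof of Theorem \ref{gap} and a criterion for (TT). Section \ref{s:sp} gathers what we need about symplectic groups. The next two sections concern $\Sp_{6d}(\FF[x_1,\dots,x_d])$. In Section \ref{s:qm} we check that its real-valued quasimorphisms are bounded, and in Section \ref{s:maslov} we construct a large approximate homomorphism from it to a group of exponent two. In Section \ref{s:proof} we let $d$ vary and prove Theorems \ref{main} and \ref{strong} and Corollary \ref{HS}.
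\end{outl}

\section{Generalities on wq-cocycles}\label{s:gen}

\begin{notn}
We write $x^y=y^{-1}xy$ and $X^Y=\{x^y:x\in X,\ y\in Y\}$. For $x\in\Isom(\HH)$ we put $|x|=\|x(0)\|$, so that $|xy|\leq|x|+|y|$ and $|x^{-1}|=|x|$. A group is a \emph{bounded product} of a family of subsets if, for some $l$, each of its elements is a product of at most $l$ elements of these subsets.
\end{notn}

\begin{lemma}[{\cite[Section 2]{FK}}]\label{conj}
For every map $f\colon\Gamma\to\Isom(\HH)$ we have $D_f^{f(\Gamma)}\subset D_f^2D_f^{-1}$.
\end{lemma}

\begin{proof}
Put $\delta(g,h)=f(h)^{-1}f(g)^{-1}f(gh)$. Expanding $f(ghk)$ in two ways gives $\delta(g,h)^{f(k)}=\delta(h,k)\,\delta(g,hk)\,\delta(gh,k)^{-1}$.
\end{proof}

The translations that centralise a set $X$ are those by vectors of $\HH^X$. The next statement is therefore the analogue of \cite[Proposition 5.5]{DFHM}.

\begin{prop}\label{centraliser}
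Let $X,Y\subset\Isom(\HH)$. If $X$ and $X^Y$ are bounded and $X$ has a spectral gap, then $\sup_{y\in Y}\dist(y(0),\HH^X)<\infty$.
\end{prop}

\begin{proof}
Let $y\in Y$ and $\xi=y(0)$. For $x\in X$ we have $|x^y|=\|x(\xi)-\xi\|$, so $\|\dot x\xi-\xi\|\leq|x^y|+|x|$. The right-hand side is bounded independently of $x$ and $y$, and the spectral gap gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $\HH_0=\HH^{D_f}$, with orthogonal projection $p$. By Lemma \ref{conj}, the linear parts of the elements of $D_f^{f(g)}$ fix $\HH_0$ pointwise. This means that $\pi(g)\HH_0\subset\HH_0$. On $\HH_0$ we have $\pi(gh)=\pi(g)\pi(h)$, and hence $\pi(1)=\mathrm{id}$. So $\pi$ restricts to an orthogonal representation on $\HH_0$. In particular $\pi(g)\HH_0=\HH_0$, so $\pi(g)$ commutes with $p$, and $p\circ b$ is a quasi-cocycle. The difference $b-p\circ b$ is bounded by Lemma \ref{conj} and Proposition \ref{centraliser}, applied to $X=D_f$ and $Y=f(\Gamma)$.

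Finally, $\xi\mapsto\sup_{x\in X}\|\dot x\xi-\xi\|$ is a norm on $\HH/\HH^X$, and in finite dimension it is equivalent to the quotient norm.
\end{proof}

A \emph{quasimorphism} is a map $\varphi\colon\Gamma\to\mathbb R$ with $\Delta(\varphi)=\sup_{g,h}|\varphi(gh)-\varphi(g)-\varphi(h)|<\infty$. We use the following standard facts \cite[Section 2.2]{Ca}. A bounded quasimorphism satisfies $|\varphi|\leq\Delta(\varphi)$. Every quasimorphism is at bounded distance from a homogeneous one. A homogeneous quasimorphism is invariant under conjugation, is additive on commuting elements, and vanishes on every subgroup on which it is bounded. In particular it vanishes on elements of finite order.

The following criterion is essentially contained in \cite{Mi1}.

\begin{prop}\label{criterion}
Let $\Gamma$ be a countable group with property \textup{(T)}, and let $V^+,V^-,L$ be subgroups. Suppose that:
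\begin{enumerate}[\upshape(i)]
\item $V^+$ and $V^-$ generate $\Gamma$, and $L$ normalises each of them;
\item $\Gamma$ is a bounded product of $V^+$, $V^-$ and $L$;
\item every quasi-cocycle on $\Gamma$ is bounded on $V^+$ and on $V^-$;
\item every quasimorphism on $\Gamma$ is bounded.
\end{enumerate}
Then $\Gamma$ has property \textup{(TT)}.
\end{prop}

\begin{proof}
Let $b$ be a quasi-cocycle, let $f$ be the associated quasihomomorphism, and put $C=\sup_{x\in D_f}|x|$. Write $b=b_0+b_1$, where $b_0$ takes values in the space $\HH^\Gamma$ of invariant vectors and $b_1$ in its orthogonal complement. For each unit vector $\xi\in\HH^\Gamma$, the function $\langle b_0(\cdot),\xi\rangle$ is a quasimorphism of defect at most $C$. By (iv) it is bounded, hence bounded by $C$. So $\|b_0\|\leq C$.

Put $X=f(V^+\cup V^-)$ and $Y=f(L)$. For $v\in V^\pm$ and $g\in L$ we have $vg=gv^g$, and so
\[|f(v)^{f(g)}|=\|b(v)+\pi(v)b(g)-b(g)\|\leq\|b(gv^g)-b(g)\|+C\leq\|b(v^g)\|+2C.\]
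Thus $X$ and $X^Y$ are bounded, by (i) and (iii). Since $V^+\cup V^-$ generates the Kazhdan group $\Gamma$, we have $\HH^X=\HH^\Gamma$, and $X$ has a spectral gap. By Proposition \ref{centraliser}, the quasi-cocycle $b_1$ is bounded on $L$. By (ii) and (iii), it is bounded on $\Gamma$.
\end{proof}

\section{Symplectic groups}\label{s:sp}

Let $R$ be a unital ring with an involution $*$, in which $2$ is invertible. Commutative rings carry the trivial involution. For a matrix $g$, let $g^*$ be its conjugate transpose. We write $E_{ij}$ for the matrix units and $\EL_n(R)$ for the group generated by the elementary matrices $1+rE_{ij}$, $i\neq j$. Put
\[\Sp_{2n}(R)=\{g\in\GL_{2n}(R):g^*\Omega g=\Omega\},\qquad\Omega=\begin{pmatrix}0&1_n\\-1_n&0\end{pmatrix}.\]
This group preserves the form $\omega(v,w)=v^*\Omega w$ on the right module $R^{2n}$, whose basis we denote by $e_1,\dots,e_n,e_{-1},\dots,e_{-n}$. For $g\in\GL_n(R)$ and $a=a^*\in\Mat_n(R)$, it contains
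\begin{align*}
\eta(g)&=\begin{pmatrix}g&0\\0&(g^*)^{-1}\end{pmatrix},&M(a)&=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\\
u^+(a)&=\begin{pmatrix}1&a\\0&1\end{pmatrix},&u^-(a)&=\begin{pmatrix}1&0\\a&1\end{pmatrix}.
\end{align*}
The \emph{root subgroups} are indexed by the root system $C_n$. Those of the short roots $\chi_i-\chi_j$ and $\pm(\chi_i+\chi_j)$ consist of the elements $\eta(1+rE_{ij})$ and $u^\pm(rE_{ij}+r^*E_{ji})$ with $r\in R$. Those of the long roots $\pm2\chi_i$ consist of the elements $u^\pm(sE_{ii})$ with $s=s^*$. Together they generate the \emph{elementary group} $\Ep_{2n}(R)$.

Let $P^\pm$ be the stabiliser of $e_{\pm1}R$ in $\Sp_{2n}(R)$, and let $L=P^+\cap P^-$. The elements of $P^\pm$ are block triangular for the decomposition $e_1R\oplus R^{2n-2}\oplus e_{-1}R$. This gives the usual Levi decomposition
\[P^\pm=V^\pm\rtimes L,\]
where $V^\pm$ is the product of the $2n-1$ root subgroups whose root has positive, respectively negative, $\chi_1$-coefficient.

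\begin{lemma}\label{roots}
Let $n\geq3$.
\begin{enumerate}[\upshape(a)]
\item The short root subgroups are conjugate in $\Sp_{2n}(R)$, and every long root element is a commutator of two short root elements.
\item $\Ep_{2n}(R)$ is generated by $V^+\cup V^-$.
\item $\Ep_{2n}(R)$ is generated by the matrices $u^\pm(a)$, and each of its elements is a product of matrices $M(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Symplectic signed permutation matrices realise the Weyl group, which is transitive on the roots of each length. Conjugation by $\eta(1+rE_{12})$ multiplies $u^+(E_{12}+E_{21})$ by $u^+((r+r^*)E_{11})$, and every symmetric element of $R$ has the form $r+r^*$. This proves (a).

If $\alpha$, $\beta$ and $\alpha+\beta$ are short roots, then the root subgroup of $\alpha+\beta$ is the commutator of those of $\alpha$ and $\beta$. Indeed, up to the Weyl group this is the usual relation in $\eta(\EL_3(R))$. Now (b) follows from (a) and the identities $\pm\chi_i\pm\chi_j=(\pm\chi_i+\chi_1)+(-\chi_1\pm\chi_j)$ for distinct $i,j\neq1$. The first part of (c) follows from $\chi_i-\chi_j=(\chi_i+\chi_k)+(-\chi_k-\chi_j)$. For the second, note that $u^+(a)=M(a)M(0)^3$ and $u^-(a)=M(0)^3M(-a)$.
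\end{proof}

We will use the following known results.

\begin{thm}\label{known}
Let $n\geq3$.
\begin{enumerate}[\upshape(a)]
\item \textup{(Suslin \cite{Su}, Kopeiko \cite{Ko})} If $S$ is a polynomial ring in finitely many variables over a field, then $\SL_n(S)=\EL_n(S)$ and $\Sp_{2n}(S)=\Ep_{2n}(S)$.
\item \textup{(Ershov--Jaikin-Zapirain--Kassabov \cite[Section 8]{EJK})} If $R$ is a finitely generated ring with involution in which $2$ is invertible, then $\Ep_{2n}(R)$ has property \textup{(T)}.
\item \textup{(Kassabov \cite{Ka}, Ozawa \cite[Proposition 3]{Oz})} If $R$ is a finitely generated unital ring, then every wq-cocycle on $\EL_2(R)\ltimes R^2$ is bounded on $R^2$.
\end{enumerate}
\end{thm}

Part (b) is proved in \cite{EJK} for the unitary Steinberg group, which surjects onto $\Ep_{2n}(R)$. The finiteness condition imposed there on the form parameter is automatic for us, since every symmetric element has the form $r+r^*$. In (c), Kassabov proves relative property (T), and Ozawa shows that for a pair $(G_0\ltimes A,A)$ with $A$ abelian this implies relative property (TTT).

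The induction in the next proof follows a pattern of Dennis and Vaserstein \cite{DV}. What matters to us is that the number of factors does not depend on $m$ or $d$.

\begin{prop}\label{parabolics}
Let $m\geq d\geq1$, and let $S$ be a commutative Noetherian ring of Krull dimension at most $d$ in which $2$ is invertible. Let $B^\pm<\Sp_{2m}(S)$ be the group of elements that stabilise $\langle e_{\pm1},\dots,e_{\pm j}\rangle$ for every $j\leq m-d$. Then $\Sp_{2m}(S)=(B^+B^-)^3$.
\end{prop}

\begin{proof}
We use Bass's stable range theorem \cite{Ba}: over a commutative Noetherian ring of dimension at most $d$, if $w$ is a vector of length at least $d+1$ and $\beta$ is a scalar such that $(w,\beta)$ is unimodular, then $w+\beta u$ is unimodular for some vector $u$.

We argue by induction on $m$. For $m=d$ there is nothing to prove, so let $m>d$. Write vectors as $(\alpha,w,\beta)\in e_1S\oplus S^{2m-2}\oplus e_{-1}S$, and note that $2m-2\geq d+1$. The groups $V^+$ and $V^-$ consist respectively of the maps
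\begin{align*}
(\alpha,w,\beta)&\mapsto(\alpha+\omega(u,w)+\lambda\beta,\ w+\beta u,\ \beta),\\
(\alpha,w,\beta)&\mapsto(\alpha,\ w+\alpha u,\ \beta-\omega(u,w)+\lambda\alpha),
\end{align*}
with $u\in S^{2m-2}$ and $\lambda\in S$.

Any unimodular vector can be moved to $e_1$ in four steps. First, Bass's theorem over $S/(\alpha)$ gives $u$ such that $(\alpha,w+\beta u)$ is unimodular. Since $\omega(u,w)=\omega(u,w+\beta u)$, the corresponding element of $V^+$ with $\lambda=0$ makes $(\alpha,w)$ unimodular. Second, by Bass's theorem over $S$, an element of $V^-$ makes $w$ unimodular. Third, an element of $V^+$ makes $\alpha=1$. Fourth, an element of $V^-$ clears $w$ and $\beta$. The stabiliser of $e_1$ is $V^+\rtimes\Sp_{2m-2}(S)$, so
\[\Sp_{2m}(S)=(V^+V^-)^3\,\Sp_{2m-2}(S)=(V^+V^-)^3(B_1^+B_1^-)^3,\]
where $B_1^\pm<\Sp_{2m-2}(S)$ are the groups in the induction hypothesis. These normalise both $V^+$ and $V^-$, so the last product equals $(V^+B_1^+V^-B_1^-)^3$. It remains to observe that $V^\pm B_1^\pm\subset B^\pm$.
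\end{proof}

\section{Quasimorphisms in characteristic five}\label{s:qm}

In this section and the next, $d\geq1$ and $S=S_d=\FF[x_1,\dots,x_d]$. We chose $\FF$ because it is a finite field of odd characteristic in which $-1$ is a square. The following statement will provide condition (iv) of Proposition \ref{criterion}.

\begin{prop}\label{noqm}
Every homogeneous quasimorphism on $\Sp_{6d}(S)$ is zero.
\end{prop}

We pass through special linear groups. Mimura proved the corresponding vanishing for $\SL_n$ of a Euclidean ring when $n\geq6$ \cite{Mi2}; to handle several variables, we use the Frobenius map instead of his method. Call an element of $\SL_n(S)$ a \emph{block} if it acts as an element of $\SL_2(S)$ on two coordinates and trivially on the others. Elementary matrices are blocks. The next lemma is a weak form of an unpublished theorem of Vaserstein \cite{Va}. We prove it by counting the steps in Suslin's solution of Serre's problem \cite[Chapter III]{La}.

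\begin{lemma}\label{blocks}
For $n\geq3$, the group $\SL_n(S)$ is a bounded product of blocks.
\end{lemma}

\begin{proof}
An element that fixes $e_1$ is a product of $n-1$ elementary matrices and an element of $\SL_{n-1}(S)$. So it suffices to move every unimodular $v\in S^n$, $n\geq3$, to $e_1$ by a number of blocks that depends only on $n$ and $d$. We use induction on $d$, starting from Gaussian elimination for $d=0$.

Write $S=A[x]$, where $x=x_d$. We may assume that $v_1\neq0$. After Nagata's change of variables, which permutes the blocks, and one diagonal block, we may assume that $v_1$ is monic in $x$. For $t=(t_3,\dots,t_n)\in S^{n-2}$ put $w_t=v_2+\sum_jt_jv_j$, and let $c_t\in A$ be the determinant of multiplication by $w_t$ on the free $A$-module $S/(v_1)$. By the Cayley--Hamilton theorem, $c_t\in(v_1,w_t)$.

Given finitely many maximal ideals $\mathfrak m_i$ of $A$, the ring $S/(v_1,\bigcap_i\mathfrak m_i)$ is finite, and $(v_2,\dots,v_n)$ is unimodular over it. So some $w_t$ is a unit in this ring, and then $c_t$ lies in no $\mathfrak m_i$. We can therefore choose non-zero elements $c_1,\dots,c_d$ of the form $c_t$, each of which avoids the minimal primes of the ideal generated by its predecessors. A prime containing $c_1,\dots,c_j$ has height at least $j$, and $\dim A=d-1$, so $(c_1,\dots,c_d)=A$. Hence there are $0=y_0,y_1,\dots,y_d=x$ in $S$ with $y_j\equiv y_{j-1}\pmod{c_j}$.

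Let $v(y)$ denote the result of substituting $y$ for $x$. We claim that if $y\equiv y'$ modulo $c=c_t\neq0$, then at most $4n$ blocks move $v(y)$ to $v(y')$. Granting this, $4nd$ blocks move $v$ to $v(0)\in A^n$, and the induction hypothesis applies.

To prove the claim we may assume that $v_2=w_t$, at the cost of $n-2$ elementary matrices at each end. Write $c=p_1v_1+p_2v_2$. For $j\geq3$ we have $v_j(y')-v_j(y)\in cS\subset(v_1(y),v_2(y))$. So $2(n-2)$ elementary matrices correct the last $n-2$ coordinates. The matrix $G=\left(\begin{smallmatrix}v_1&-p_2\\v_2&p_1\end{smallmatrix}\right)$ has determinant $c$, so
\[G(y')G(y)^{-1}=1+c^{-1}\bigl(G(y')-G(y)\bigr)\operatorname{adj}G(y)\]
belongs to $\SL_2(S)$. This block corrects the first two coordinates.
\end{proof}

\begin{lemma}\label{frob}
For $n\geq3$, every homogeneous quasimorphism $\psi$ on $\SL_n(S)$ is zero.
\end{lemma}

\begin{proof}
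We view $\SL_2$ in the upper left corner of $\SL_3$ and of $\SL_n$, and recall the basic property of Mennicke symbols \cite[Chapter VI, \S3]{La}. Over any commutative ring $Q$, the class in the group $\SL_3(Q)/\EL_3(Q)$ of an element of $\SL_2(Q)$ depends only on its first row $(a,b)$, and is multiplicative in each of $a$ and $b$.

Let $\Fr$ be the map that raises every entry of a matrix to the fifth power. Take for $Q$ the coordinate ring of $\SL_2$ over $\FF$, and let $g\in\SL_2(Q)$ be the generic matrix. The first row of $\Fr(g)$ is $(a^5,b^5)$. So $g^{-25}\Fr(g)$ is a product of elementary matrices in $\SL_3(Q)$, say of $l$ of them. By specialisation the same holds, with the same $l$, for every $g\in\SL_2(S)$. Elementary matrices have finite order, so $\psi$ vanishes on them. Hence $|\psi(\Fr g)-25\psi(g)|\leq l\Delta(\psi)$, and by iteration
\[|\psi(\Fr^jg)-25^j\psi(g)|\leq25^j\,l\Delta(\psi)\qquad(g\in\SL_2(S),\ j\geq1).\]
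By Theorem \ref{known}(a), $g$ is a product of elementary matrices in $\SL_n(S)$, and then each $\Fr^jg$ is a product of equally many. So $\psi(\Fr^jg)$ is bounded in $j$, which forces $|\psi(g)|\leq l\Delta(\psi)$. Thus $\psi$ is bounded on $\SL_2(S)$. Every block is conjugate into $\SL_2(S)$, so $\psi$ is bounded by Lemma \ref{blocks}, and hence zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noqm}]
Let $\varphi$ be a homogeneous quasimorphism on $\Sp_{6d}(S)$. Write $S^{6d}$ as the orthogonal sum of three copies of the symplectic module $U=S^{2d}$, and let $g\in\Sp_{2d}(S)$. Since $2^2=-1$ in $\FF$, the submodules $\{(w,2w)\}$ and $\{(w,-2w)\}$ are complementary Lagrangians of $U\oplus U$. Both are preserved by $g\oplus g$, which acts on the first as $g$. So $g\oplus g\oplus1$ is conjugate in $\Sp_{6d}(S)$ to $\eta(g\oplus1_d)$, where $g\oplus1_d\in\SL_{3d}(S)$. By Lemma \ref{frob} we have $\varphi\circ\eta=0$ on $\SL_{3d}(S)$. The three copies of $g$ commute and are conjugate, so
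\[2\varphi(1\oplus1\oplus g)=\varphi(g\oplus g\oplus1)=0.\]

Now let $B^\pm$ be as in Proposition \ref{parabolics}, with $m=3d$. Every element of $B^\pm$ is the product of an element $1\oplus1\oplus g$ and a matrix that is triangular for a suitable ordering of the basis. The latter has diagonal entries in $S^\times=\FF^\times$, and therefore finite order. So $\varphi$ is bounded on $B^\pm$, hence on $(B^+B^-)^3=\Sp_{6d}(S)$, and it is zero.
\end{proof}

\section{A Maslov index modulo two}\label{s:maslov}

Let $Y_d=(\ZZ/2)^d\setminus\{0\}$. Let $A_d$ be the group of subsets of $Y_d$ under symmetric difference, written additively, and let $\#$ denote cardinality.

\begin{prop}\label{maslov}
There is a map $q_d\colon\Sp_{6d}(S)\to A_d$ such that:
\begin{enumerate}[\upshape(a)]
\item $\#\bigl(q_d(gh)+q_d(g)+q_d(h)\bigr)\leq36d$ for all $g,h$;
\item $\#q_d(g)\leq3d(l+8)$ if $g$ is a product of $l$ matrices $M(a)$;
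\item $\#q_d(g)\geq2^d-1-24d$ for some $g$.
\end{enumerate}
\end{prop}

Over the reals, the signature of the Maslov index leads to the rotation number quasimorphism \cite{BG}. We replace the signature by the parities of the ranks of Springer's residue forms.

Let $K$ be the fraction field of $S$. Order $\ZZ^d$ lexicographically, and let $\deg\colon K^\times\to\ZZ^d$ be the homomorphism that sends a polynomial to the exponent of its leading monomial. For $a\in K^\times$, let $\theta(a)\in A_d$ be the singleton $\{\deg a\bmod2\}$ if this class is non-zero, and the empty set otherwise.

The Witt group $W(K)$ is generated by the forms $\langle a\rangle$, subject to the relations
\[\langle ab^2\rangle=\langle a\rangle,\qquad\langle a\rangle+\langle-a\rangle=0,\qquad\langle a\rangle+\langle b\rangle=\langle a+b\rangle+\langle ab(a+b)\rangle,\]
where $a+b\neq0$ in the last one \cite[Chapter IV, Lemma 1.1]{MH}. The map $\theta$ clearly respects the first two relations. In the third, both sides are sent to $0$ if $\deg a=\deg b$. If $\deg a>\deg b$, then $\theta(a+b)=\theta(a)$ and $\theta(ab(a+b))=\theta(b)$, and the remaining case is symmetric. So $\langle a\rangle\mapsto\theta(a)$ defines a homomorphism $\sigma\colon W(K)\to A_d$. For a symmetric matrix $T$ over $K$, let $\sigma(T)$ be the value of $\sigma$ on the non-degenerate part of $T$. This is additive under orthogonal sums, and $\#\sigma(T)\leq\operatorname{rank}T$.

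\begin{lemma}\label{sigma}
Let $T$ be a symmetric matrix over $K$.
\begin{enumerate}[\upshape(a)]
\item If $T'$ is obtained by deleting one row and the corresponding column, then $\#(\sigma(T)+\sigma(T'))\leq2$.
\item If $T$ has entries in $\FF$, or is an invertible matrix over $S$, then $\sigma(T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $T'$ is the restriction of $T$ to a hyperplane. A non-degenerate part of $T'$ splits off from $T$ as an orthogonal summand. Its complement contains the radical of $T'$ as a totally isotropic hyperplane, so the form on it has rank at most $2$. This proves (a).

The first case of (b) holds because $\theta$ vanishes on $\FF^\times$. The second follows from the first by Karoubi's theorem that $W(Q)\to W(Q[x])$ is an isomorphism for every commutative ring $Q$ in which $2$ is invertible (see \cite{Oj}). Indeed, it shows that the class of $T$ in $W(S)$ comes from $W(\FF)$.
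\end{proof}

Put $m=3d$. A \emph{word} is a finite sequence $\alpha=(a_1,\dots,a_l)$ of symmetric matrices in $\Mat_m(S)$. As in \cite{BL}, we attach to it a symplectic matrix and a symmetric matrix:
\[M(\alpha)=M(a_1)\cdots M(a_l),\qquad
T(\alpha)=\begin{pmatrix}a_1&-1&&\\-1&a_2&\ddots&\\&\ddots&\ddots&-1\\&&-1&a_l\end{pmatrix}.\]
Let $s(\alpha)=\sigma(T(\alpha))$, so that $\#s(\alpha)\leq ml$.

\begin{lemma}\label{sturm}
The function $s$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item $\#\bigl(s(\alpha\beta)+s(\alpha)+s(\beta)\bigr)\leq4m$, where $\alpha\beta$ is the concatenation.
\item If $M(\alpha)=1$, then $s(\alpha)=0$.
\item There is a word $\alpha$ with $s(\alpha)=Y_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\alpha$ has length $l\geq1$. The matrices $T(\alpha\beta)$ and $T(\alpha)\oplus T(\beta)$ become equal when the $m$ rows and columns of the $l$-th block are deleted. Apply Lemma \ref{sigma}(a) $m$ times to each of them.

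(b) By Lemma \ref{sigma}(b), it suffices to show that $T(\alpha)$ is injective modulo every maximal ideal of $S$. Let $(z_1,\dots,z_l)$ be a vector in the kernel, and put $z_0=z_{l+1}=0$. Then $z_{i-1}=a_iz_i-z_{i+1}$ for $1\leq i\leq l$, that is,
\[\begin{pmatrix}z_{i-1}\\z_i\end{pmatrix}=M(a_i)\begin{pmatrix}z_i\\z_{i+1}\end{pmatrix}.\]
Since $M(\alpha)=1$, we get $(z_0,z_1)=(z_l,z_{l+1})$. So $z_l=z_{l+1}=0$, and the recursion shows that every $z_i$ vanishes.

(c) Let $\mu_1,\dots,\mu_l$ be the $2^d-1$ non-constant square-free monomials, and put $a_i=\mu_iE_{11}$. Then $T(\alpha)$ is the orthogonal sum of a matrix over $\FF$ and the $l\times l$ tridiagonal matrix with diagonal entries $\mu_i$ and off-diagonal entries $-1$. Gaussian elimination turns the latter into the diagonal form $\langle\nu_1,\dots,\nu_l\rangle$, where $\nu_1=\mu_1$ and $\nu_{i+1}=\mu_{i+1}-\nu_i^{-1}$. Here $\nu_i\neq0$ and $\deg\nu_i=\deg\mu_i$ by induction, because $\deg\nu_i^{-1}<0<\deg\mu_{i+1}$. Hence $s(\alpha)=\sum_i\theta(\mu_i)=Y_d$.
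\end{proof}

\begin{proof}[Proof of Proposition \ref{maslov}]
By Theorem \ref{known}(a) and Lemma \ref{roots}(c), for each $g\in\Sp_{2m}(S)$ we can choose a word $\alpha_g$ with $M(\alpha_g)=g$. Put $q_d(g)=s(\alpha_g)$. If $\alpha$ is any word with $M(\alpha)=g$, then parts (a) and (b) of Lemma \ref{sturm} give $\#(s(\alpha)+s(\alpha_{g^{-1}}))\leq4m$. This applies to $\alpha_g$ as well, so
\[\#\bigl(q_d(M(\alpha))+s(\alpha)\bigr)\leq8m\quad\text{for every word }\alpha.\]
Taking $\alpha=\alpha_g\alpha_h$ and using Lemma \ref{sturm}(a), we obtain (a), since $12m=36d$. The same inequality gives (b) because $\#s(\alpha)\leq ml$, and it gives (c) by Lemma \ref{sturm}(c).
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{Setup}

We now gather the groups $\Sp_{6d}(S_d)$ into one finitely generated group. As in Kassabov's construction of expanders \cite{Ka}, the point is that large matrix rings need only few generators.

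Equip $\prod_{d\geq1}\Mat_d(S_d)$ with the involution given by transposition in each factor. Let $J=(J_d)_d$, where $J_d$ is the tridiagonal matrix with diagonal $(x_1,\dots,x_d)$ and with all entries next to the diagonal equal to $1$. Let $\eps_{ij}$ be the element whose $d$-th component is $E_{ij}$ if $d\geq\max(i,j)$, and $0$ otherwise. We define
\[R=\text{the unital subring generated by $J$ and $\eps_{11}$},\qquad\Gamma=\Sp_6(R).\]
Both generators are symmetric, so $R$ is stable under the involution.

Let $I_r$ be the set of sequences $(a_d)_d$ such that $a_d=a_r\oplus0$ for all $d\geq r$. It is a ring with its own unit, isomorphic to $\prod_{d\leq r}\Mat_d(S_d)$. Let $I$ be the increasing union of the $I_r$.

\begin{lemma}\label{ring}
The set $I$ is an ideal of $R$, the ring $\FF[J]$ is a polynomial ring in one variable, and $R=\FF[J]\oplus I$.
\end{lemma}

\begin{proof}
With the convention $\eps_{0,1}=0$, we have
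\[J\eps_{rr}=\eps_{r-1,r}+x_r\eps_{rr}+\eps_{r+1,r},\qquad\eps_{rr}J\eps_{rr}=x_r\eps_{rr}.\]
Suppose that $\eps_{ij}\in R$ for all $i,j\leq r$. Then $R$ contains $x_r\eps_{rr}$, $\eps_{r+1,r}$ and $\eps_{r,r+1}$. So it contains $\eps_{r+1,j}=\eps_{r+1,r}\eps_{rj}$ and its transpose for all $j\leq r+1$. By induction, $R$ contains every $\eps_{ij}$ and every $x_i\eps_{ii}$. For $i\leq r$ it then contains $x_i\eps_{rr}=\eps_{ri}(x_i\eps_{ii})\eps_{ir}$. Therefore it contains $\eps_{ir}(a\eps_{rr})\eps_{rj}$ for all $a\in S_r$ and $i,j\leq r$. These elements span the set of sequences in $I_r$ that vanish for $d<r$. Letting $r$ vary, we get $I\subset R$.

Since $J$ is tridiagonal, $JI_r$ and $I_rJ$ lie in $I_{r+1}$. As $\eps_{11}\in I$, it follows that $R=\FF[J]+I$ and that $I$ is an ideal. Finally, if $p$ is a non-zero polynomial over $\FF$, then the $(d,d)$ entry of $p(J_d)$ has the same degree in $x_d$ as $p$, so it is non-zero for every $d$. Hence $p(J)\notin I$.
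\end{proof}

Put $N_r=\Gamma\cap(1+\Mat_6(I_r))$ and $N=\bigcup_rN_r$. Since $\Sp_6(\Mat_d(S_d))=\Sp_{6d}(S_d)$, Lemma \ref{ring} gives
\begin{equation}\label{structure}
\Gamma=N\rtimes\Sp_6(\FF[J]),\qquad N_r\cong\prod_{d\leq r}\Sp_{6d}(S_d),\qquad\FF[J]\cong S_1.
\end{equation}
We write $g_d\in\Sp_{6d}(S_d)$ for the $d$-th component of $g\in\Gamma$. By \eqref{structure}, the homomorphism $g\mapsto g_d$ is surjective.

\begin{lemma}\label{kazhdan}
We have $\Gamma=\Ep_6(R)$. The group $\Gamma$ has property \textup{(T)}, is finitely generated, and is residually finite.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(a) and Lemma \ref{roots}(c), the group $\Sp_6(\FF[J])$ and each factor of $N_r$ are generated by their elements $u^\pm(a)$. Under \eqref{structure}, these are elements $u^\pm(a)$ of $\Gamma$. So $\Gamma=\Ep_6(R)$, which has property (T) by Theorem \ref{known}(b), and is therefore finitely generated. It embeds in $\prod_d\Sp_{6d}(S_d)$, which is residually finite because the rings $S_d$ are.
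\end{proof}

\subsection{Property (TT)}

\begin{prop}\label{TT}
The group $\Gamma$ has property \textup{(TT)}.
\end{prop}

\begin{proof}
We apply Proposition \ref{criterion} to the subgroups $V^\pm$ and $L$ of $\Sp_6(R)$ defined in Section \ref{s:sp}. Property (T) and condition (i) follow from Lemmas \ref{kazhdan} and \ref{roots}(b).

For (ii), apply Proposition \ref{parabolics} with $m=3d$ to each factor $\Sp_{6d}(S_d)$ of $N_r$. The group $B^\pm$ stabilises $\langle e_{\pm1},\dots,e_{\pm d}\rangle$. So an element of $N_r$ whose components all lie in the groups $B^+$ belongs to $P^+$, and likewise for $B^-$ and $P^-$. Hence $N\subset(P^+P^-)^3$. The case $d=1$ also gives $\Sp_6(\FF[J])\subset(P^+P^-)^3$. Thus $\Gamma=(P^+P^-)^6$, and (ii) follows from $P^\pm=V^\pm L$.

For (iii), embed $\EL_2(R)\ltimes R^2$ in $\GL_3(R)$ as a group of affine maps, and then in $\Gamma$ by $\eta$. The image of $R^2$ contains a short root subgroup. By Theorem \ref{known}(c), every quasi-cocycle on $\Gamma$ is bounded on this subgroup. By Lemma \ref{roots}(a) it is bounded on all root subgroups, and hence on $V^\pm$.

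For (iv), let $\varphi$ be a homogeneous quasimorphism on $\Gamma$. By Proposition \ref{noqm}, it vanishes on $\Sp_6(\FF[J])$ and on each factor of $N_r$. These factors commute with each other, so $\varphi$ vanishes on $N$. By \eqref{structure}, it is bounded on $\Gamma$.
\end{proof}

\subsection{Endgame}

\begin{proof}[Proof of Theorems \ref{main} and \ref{strong}]
It is enough to prove Theorem \ref{strong}, whose first part is Lemma \ref{kazhdan} together with Proposition \ref{TT}. For the second, let $\HH=\ell^2(\bigsqcup_dY_d)$, and consider the abelian group of exponent two
\[\mathcal A=\Bigl\{\beta=(\beta_d)_d\in\prod_{d\geq1}A_d:\ \sum_dd^{-3}\,\#\beta_d<\infty\Bigr\}.\]
Let $\beta$ act on $\HH$ by replacing the coordinate $\xi_y$ with $d^{-3/2}-\xi_y$ for all $d$ and all $y\in\beta_d$, and fixing the other coordinates. This embeds $\mathcal A$ in $\Isom(\HH)$, with
\[|\beta|^2=\sum_dd^{-3}\,\#\beta_d.\]

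Define $f(g)=(q_d(g_d))_d$. By Lemmas \ref{kazhdan} and \ref{roots}(c), each $g\in\Gamma$ is a product of some number $l(g)$ of matrices $M(a)$. The same is then true of every $g_d$, so Proposition \ref{maslov}(b) gives
\begin{equation}\label{pointwise}
\#q_d(g_d)\leq3d\,(l(g)+8)\quad\text{for all }d.
\end{equation}
Hence $f(g)\in\mathcal A$.

By Proposition \ref{maslov}(a), the defect set $D_f$ is contained in
\[\mathcal D=\{\beta:\#\beta_d\leq36d\text{ for all }d\}.\]
For $\beta\in\mathcal D$ we have $|\beta|^2\leq36\sum_dd^{-2}$, so $f$ is a quasihomomorphism. Moreover $\mathcal D$ is a product of finite sets, and its inclusion in $\Isom(\HH)$ is continuous for the product topology. Indeed, if $\beta,\beta'\in\mathcal D$ agree for $d\leq r$, then
\[\|\beta(\xi)-\beta'(\xi)\|\leq2\|\xi_{>r}\|+12\Bigl(\sum_{d>r}d^{-2}\Bigr)^{1/2},\]
where $\xi_{>r}$ is the part of $\xi$ supported on $\bigsqcup_{d>r}Y_d$. So $\mathcal D$ is compact.

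Finally, $g\mapsto g_d$ is surjective, so Proposition \ref{maslov}(c) gives
\[\sup_{g\in\Gamma}|f(g)|^2\geq d^{-3}(2^d-1-24d)\quad\text{for every }d.\]
Therefore $f$ is unbounded, and $\Gamma$ does not have property (TTT).
\end{proof}

\begin{proof}[Proof of Corollary \ref{HS}]
Let $\tr$ be the normalised trace, so that $\|a\|_2^2=\tr(a^*a)$. Let $\pi_d(g)$ be the diagonal matrix, indexed by $Y_d$, with entry $-1$ on $q_d(g_d)$ and $1$ elsewhere. By Proposition \ref{maslov}(a),
\[\sup_{g,h}\|\pi_d(gh)-\pi_d(g)\pi_d(h)\|_2^2\leq\frac{144d}{2^d-1}\longrightarrow0.\]
By \eqref{pointwise} we have $\tr\pi_d(g)\to1$ for each fixed $g$, while $\inf_g\tr\pi_d(g)\to-1$ by Proposition \ref{maslov}(c).

If no constant $c$ works, then along a subsequence there are $\rho_d$ and $\iota_d$ with $\sup_g\|\pi_d(g)-\iota_d^*\rho_d(g)\iota_d\|_2\to0$. The normalised positive definite functions $g\mapsto\tr(\iota_d^*\rho_d(g)\iota_d)$ then converge to $1$ pointwise but not uniformly. This is impossible in a group with property (T) \cite{AW}.
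\end{proof}

\end{document}
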